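\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cg}{\mathcal{C}_{\mathrm{g}}}
\newcommand{\DS}{\textsc{DS}}
\newcommand{\RB}{$r$-\textsc{RBDS}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\defprob}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill{\bf Parameter:} $k$\\{\bf Input:} #2\\{\bf Question:} #3\end{minipage}}\medskip}

\begin{document}

\title{Kernels for (distance-$r$) Dominating Set on\\ Subgraph-Closed Classes: a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
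\maketitle

\begin{abstract}
\noindent We determine which subgraph-closed graph classes admit almost linear kernels for {\sc Dominating Set}. There are two obstructions: once-subdivided graphs of polynomial average degree, and twice-subdivided graphs of polynomial average degree with certain extra vertices called guards. If a class contains neither, then for every $\varepsilon>0$ a polynomial time algorithm reduces each member with domination number $k$ to an induced subgraph with $\cO(k^{1+\varepsilon})$ vertices and edges and the same domination number. If it contains one of them, then for some $\delta>0$ the problem cannot be compressed to $\cO(k^{1+\delta})$ bits, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ holds on infinitely many input lengths.

For subgraph-closed classes, and up to the factor $k^{\varepsilon}$, this gives the characterization that Alon and Gutner asked for in 2008. Almost linear kernels were known on nowhere dense classes, and the true boundary lies beyond these. We also find the boundary for red-blue domination at each fixed distance $r$: almost linear kernels exist exactly when the weak $3r$-coloring number is $n^{o(1)}$. If the weak $4r$-coloring number is bounded, the kernel is linear.

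The proofs have two main ingredients.
\begin{itemize}
\item A marking procedure that works in rounds. Each round halves the number of solution vertices that the marked vertices fail to account for.
\item An embedding theorem, proved with random walks. It transfers quadratic compression lower bounds from complete graphs to arbitrary host graphs with $n^{1+\delta}$ edges, with the optimal exponent $1+\delta$.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{kernel} for a parameterized problem is a polynomial time algorithm that turns an instance with parameter $k$ into an equivalent instance whose size is bounded in terms of $k$. We speak of \emph{almost linear} kernels if the bound $\cO(k^{1+\varepsilon})$ can be achieved for every $\varepsilon>0$. The {\sc Dominating Set} (\DS) problem asks for at most $k$ vertices whose closed neighborhoods cover a given graph. It is $\mathsf{W}[2]$-hard, so kernels can be expected only on restricted classes. The search for such classes has produced many of the general techniques of the area.

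Alber, Fellows and Niedermeier~\cite{AFN} found a linear kernel on planar graphs. Linear kernels followed for graphs of bounded genus~\cite{Meta} and for apex-minor-free graphs~\cite{Bidim}. Fomin, Lokshtanov, Saurabh and Thilikos~\cite{FLST} then obtained one for every class that excludes a topological minor, and asked how much further this can go. Drange et al.~\cite{Drange} gave linear kernels on classes of bounded expansion and almost linear kernels on nowhere dense classes. Eickmeyer et al.~\cite{Eick} extended the latter to domination at any fixed distance $r$. Behind this line of work is the question of Alon and Gutner~\cite{AG}: characterize the families of graphs on which \DS\ has a linear kernel.

For \emph{monotone} (that is, subgraph-closed) classes two related boundaries are known. Polynomial kernels exist when the class excludes a biclique~\cite{PRS}, and every other monotone class contains all bipartite graphs. Nowhere denseness is the boundary if kernels are required for \emph{all} distances $r$, since on any other monotone class some distance gives a $\mathsf{W}[2]$-hard problem~\cite{Drange}. Neither result locates the boundary for \DS\ itself. Moreover, the superlinear lower bounds that we know of, such as those for degenerate graphs~\cite{CGH}, concern particular classes in which gadgets can be assembled freely. A characterization needs a lower bound for a class about which nothing is known except a density condition.

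In this paper we prove matching upper and lower bounds. Let $H^{[L]}$ denote the graph $H$ with every edge replaced by a path of length $L$. A \emph{guarded subdivision} of a bipartite graph $H$ is $H^{[3]}$ together with, for each vertex $y$ on one side of $H$, an extra vertex adjacent to all neighbors of $y$. Different vertices $y$ may share their extra vertex. Call a family of graphs \emph{sparse} if its $n$-vertex members have at most $n^{1+o(1)}$ edges. For a monotone class $\cC$ we show the following, where the negative statements assume that $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ fails even infinitely often.
\begin{itemize}
\item \DS\ has almost linear kernels on $\cC$ if and only if the graphs $H$ for which $\cC$ contains $H^{[2]}$ or a guarded subdivision of $H$ form a sparse family (Theorem~\ref{thm:dich}).
\item For each $r$, red-blue domination at distance $r$ has almost linear kernels on $\cC$ if and only if the weak $3r$-coloring number is $n^{o(1)}$ on $\cC$ (Theorem~\ref{thm:dichr}). The kernel is linear if the weak $4r$-coloring number is bounded (Theorem~\ref{thm:linear}).
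\item If $\cC$ has arbitrarily large members with $n^{1+\delta}$ edges, then \DS\ on $\cC$ cannot be compressed to $\cO(n^{1+\delta-\varepsilon})$ bits (Theorem~\ref{thm:lower}). So on every monotone class, listing the edges achieves the best exponent in terms of $n$ whenever this exponent exceeds $1$. For the class of all graphs this is due to Jansen and Pieterse~\cite{JP}.
\end{itemize}
As an example, take the graphs in which any two vertices of degree more than $3$ are at distance at least $3$. This class contains $H^{[3]}$ for every $H$, so it is not nowhere dense. Still, it satisfies the first criterion, and \DS\ has almost linear kernels on it. If we allow one additional vertex with an arbitrary neighborhood, then all bipartite graphs have guarded subdivisions in the class, and there is no kernel of size $\cO(k^{2-\varepsilon})$.

Our characterization does not separate size $\cO(k)$ from size $k^{1+o(1)}$, and we do not treat {\sc Connected Dominating Set}.

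\paragraph{High level overview of the main ideas.}
As in~\cite{DK,Drange}, the algorithm looks for a \emph{core}: a small set of vertices such that dominating it optimally dominates everything. Earlier constructions justify the removal of a vertex from the core by a local exchange in the solution, which uses sparsity at a larger radius than we have. We use a global argument instead. Given a set $P$ of marked vertices, we match as many solution vertices as possible to distinct tasks near $P$, and call the number of unmatched ones the \emph{deficiency}. We then mark sunflowers with many more petals than the matched vertices can serve. A solution that avoids the centers of many of these sunflowers must have large deficiency. Conversely, an optimal solution that avoids few centers has small deficiency with respect to the new marks. Repeating this drives the deficiency to zero. A choice of thresholds on several scales keeps the total growth of the marked set below $k^{\varepsilon}$.

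For the lower bound we are given a host graph with $n$ vertices and $n^{1+\delta}$ edges. It may be random or have large girth, so it need not contain any dense gadget. We find in it two groups of about $n^{(1+\delta)/2}$ disjoint trees, with an edge between any two trees from different groups. Inside the trees, all distances between branching points and attachment points are divisible by $12$. For domination, such a tree behaves like a single vertex. The trees add only $\cO(n)$ to the parameter, while the edges between them store about $n^{1+\delta}$ bits. This lets us run the composition of Dell and Marx~\cite{DM} inside the host. Random walks were used by Krivelevich and Nenadov~\cite{KN} to find ordinary clique minors of this order in expanders; we also need control over the lengths. The aim of proving hardness for every class of hosts follows Marx~\cite{Marx}.

\paragraph{Organization of the paper.}
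Section~\ref{sec:prelim} contains definitions and basic facts. Section~\ref{sec:mark} introduces the marking procedure, and Section~\ref{sec:kernel} builds the kernels from it. Section~\ref{sec:stretch} proves the embedding theorem. Section~\ref{sec:lower} derives the lower bounds and the two dichotomies. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and call $e(H)/v(H)$ its \emph{density}. The length of a path is its number of edges. The domination number is $\gamma(H)$ and the independence number is $\alpha(H)$. A quantity is $n^{o(1)}$ if it is $\cO(n^\varepsilon)$ for every $\varepsilon>0$. Hidden constants may depend on the class $\cC$, on $r$, and on fixed exponents such as $\varepsilon$ and $\delta$. Logarithms are binary.

\paragraph{Subdivisions.}
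The graph $H^{[L]}$ was defined above; in particular $H^{[1]}=H$.

\begin{definition}{\rm [\bf Guarded subdivision]}
Let $H$ be bipartite with sides $Y$ and $J$. Replace each edge $e=yj$, where $y\in Y$ and $j\in J$, by a path $y\,u_e\,x_e\,j$. Add a set of new vertices, the \emph{guards}, and assign a guard $g(y)$ to each $y\in Y$, not necessarily injectively. Join $g(y)$ to $u_e$ for every edge $e$ at $y$. The result is a \emph{guarded subdivision} of $H$.
\end{definition}

For a monotone class $\cC$ let $\cC_L=\{H: H^{[L]}\in\cC\}$. Let $\Cg$ be the family of bipartite graphs that have a guarded subdivision in $\cC$. A family is \emph{$\delta$-dense} if it has arbitrarily large members $H$ with $e(H)\ge v(H)^{1+\delta}$. It is \emph{sparse} if it is not $\delta$-dense for any $\delta>0$. A monotone class is nowhere dense exactly when all the families $\cC_L$ are sparse~\cite{NO}.

\paragraph{Weak coloring numbers.}
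Given a linear order on $V(G)$, let $W_L(v)$ be the set of vertices $w$ that are the smallest vertex of some $v$--$w$ path of length at most $L$. The \emph{weak $L$-coloring number} $\wcol_L(G)$ is the minimum of $\max_v|W_L(v)|$ over all orders~\cite{KY}. The smallest vertex of a walk of length at most $L$ lies in $W_L$ of both ends. In particular,
\begin{equation}\label{eq:two}
w,w'\in W_r(x)\ \text{ and }\ w\le w'\quad\Longrightarrow\quad w\in W_{2r}(w').
\end{equation}

\paragraph{Parameterized graph problems.}
For fixed $r\ge1$, {\sc Distance-$r$ Red-Blue Dominating Set} is the following problem.

\defprob{\RB}{A graph $G$, sets $R,B\subseteq V(G)$ and an integer $k$.}{Is there a set $X\subseteq R$ with $|X|\le k$ such that every vertex of $B$ is within distance $r$ of $X$?}

We call the vertices of $R$ \emph{candidates} and those of $B$ \emph{demands}. A candidate \emph{dominates} the demands within distance $r$ of it. \DS\ is the case $r=1$ and $R=B=V(G)$.

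\paragraph{Kernels and compressions.}
A \emph{compression} is a polynomial time reduction to an arbitrary language, with output length bounded in terms of the parameter. A kernel is a compression to the problem itself. We measure our kernels in vertices plus edges and our lower bounds in bits; the logarithmic difference does not affect almost linear size. The lower bounds use the following assumption.
\begin{quote}
$(\ast)$\quad Some language in $\mathsf{NP}$ agrees with no language in $\mathsf{coNP/poly}$ on infinitely many input lengths.
\end{quote}
We use this form because the dense members of a class may occur only at rare sizes. If they occur at polynomially spaced sizes, the same proofs work under $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

\subsection{Consequences of Sparsity}

The three lemmas below are variants of known facts; see~\cite{Dv08,NO,FPST}. We include proofs because the exact path lengths matter here.

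\begin{lemma}\label{lem:double}
If $\cC$ is monotone and $\cC_{2L}$ is sparse, then $\cC_L$ is sparse.
\end{lemma}
\begin{proof}
Let $H\in\cC_L$ have $n$ vertices and at least $n^{1+\delta}$ edges, with $n$ large. It has a bipartite subgraph of minimum degree $d\ge n^\delta/2$, with sides $|V_1|\le|V_2|$. Sample each vertex of $V_1$ with probability $1/\sqrt d$. By the Chernoff bound, some sample $S$ has size at most $2|V_1|/\sqrt d$ and contains at least $\sqrt d/2$ neighbors of every vertex of $V_2$. Greedily assign to each vertex of $V_2$ an unused pair of its neighbors in $S$. Either all vertices receive a pair, or the used pairs contain a clique on at least $\sqrt d/2$ vertices. In both cases we get a graph $H'$ of density $\Omega(n^{\delta/2})$ with $H'^{[2]}\subseteq H$. Then $H'\in\cC_{2L}$, so $\cC_{2L}$ is not sparse.
\end{proof}

The admissibility $\adm_L(G)$ is the largest $a$ for which some nonempty set $S$ has the following property: each $v\in S$ has $a$ paths of length at most $L$ to $S\setminus\{v\}$ that pairwise share only $v$.

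\begin{proposition}[\cite{Dv13}]\label{prop:adm}
For fixed $L$, an order with $|W_L(v)|\le(\adm_L(G)+2)^{\cO(1)}$ for all $v$ can be computed in polynomial time.
\end{proposition}

Let $\rho_L(G)$ be the maximum of $1$ and the densities of all graphs $H$ such that $G$ contains $H^{[L']}$ for some $L'\le L$.

\begin{lemma}\label{lem:order}
We have $\rho_L(G)\le\wcol_L(G)$, and an order with $|W_L(v)|\le(2\rho_L(G))^{\cO(1)}$ for all $v$ can be computed in polynomial time. Hence $\wcol_L$ is $n^{o(1)}$ on a monotone class $\cC$ if and only if $\cC_1,\dots,\cC_L$ are sparse.
\end{lemma}
\begin{proof}
For each subdivided edge of $H$ take its smallest vertex $w$ and an end $v\ne w$. Then $w\in W_L(v)$, and the pair $(v,w)$ determines the edge. This gives the first inequality.

Put $\rho=L\rho_L(G)$ and let $S_0$ witness $\adm_L(G)=a$. Start with its $a|S_0|$ paths, cut so that their inner vertices avoid $S_0$. In step $i=0,1,\dots$ all paths have their ends in $S_i$ and their inner vertices outside it. Choose a maximal subfamily with disjoint interiors and distinct pairs of ends. It has at most $\rho|S_i|$ members. Adding their inner vertices to $S_i$ gives a set $S_{i+1}$ of size at most $L\rho|S_i|$. Discard the at most $2\rho|S_i|$ paths that have the same ends as a chosen one. Every other path has an inner vertex in $S_{i+1}$, and we cut it at the first such vertex. After $L$ steps no path is left, so $a\le2(L\rho)^L$. Now apply Proposition~\ref{prop:adm}. For the last assertion note that $H^{[L]}$ has at most $L\,v(H)^2$ vertices.
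\end{proof}

A \emph{port} is a pair $(w,\ell)$ with $w\in V(G)$ and $0\le\ell\le r$. Its \emph{location} is $w$. A vertex $x$ is \emph{near} the port if $\dist(x,w)\le\ell$. Adapting~\cite{FPST}, a \emph{semi-ladder} of length $t$ consists of ports $p_1,\dots,p_t$ and vertices $x_1,\dots,x_t$ such that $x_b$ is near $p_a$ whenever $a<b$, and no $x_a$ is near $p_a$.

\begin{lemma}\label{lem:ladder}
If $\cC$ is monotone and $\cC_1,\dots,\cC_r$ are sparse, then there is a constant $t$ such that no graph in $\cC$ has a semi-ladder of length $t$.
\end{lemma}
\begin{proof}
Suppose that there are arbitrarily long semi-ladders. We may assume that $p_a=(w_a,\ell)$ with one value of $\ell$. Then the $w_a$ are distinct, and so are the $x_a$. For $a<b$ fix a shortest path $Q_{ab}$ from $w_a$ to $x_b$. By Ramsey's theorem we may assume that these paths have the same length. By the canonical Ramsey theorem~\cite{ER} we may further assume, still with an arbitrarily large number $N$ of indices, that each position on the paths has one of four types. The vertex of $Q_{ab}$ at that position is constant, or an injective function of $a$, or of $b$, or of the pair $(a,b)$.

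No position is constant, since otherwise $Q_{23}$ and $Q_{12}$ give $\dist(w_2,x_2)\le\ell$. The first position has type $a$ and the last has type $b$. So some interval of positions starts with type $a$, ends with type $b$, and has type $(a,b)$ in between. The corresponding $\binom N2$ subpaths have at most $2N$ ends in total. Each pair of ends occurs at most twice, and each vertex is an inner vertex of at most $r$ of the subpaths. Hence $\Omega(N^2)$ of them form some $H^{[L]}$ with $L\le r$ and $v(H)\le2N$. This contradicts sparsity.
\end{proof}

\section{Cells and a Marking Procedure}\label{sec:mark}

\begin{center}
\fbox{\parbox{.95\textwidth}{In this section $G$ is an $n$-vertex graph from a monotone class $\cC$, and $(G,R,B)$ is a feasible instance with optimum $\gamma\ge1$. We treat two settings together.

\smallskip
{\bf (I)} The problem is \RB, the families $\cC_1,\dots,\cC_{3r}$ are sparse, and $L=3r$.

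{\bf (II)} The problem is \DS, so $r=1$. The families $\cC_2$ and $\Cg$ are sparse, and $L=2$.}}
\end{center}

In setting (II) the family $\cC_1$ is also sparse, by Lemma~\ref{lem:double}. Fix the constant $t$ of Lemma~\ref{lem:ladder} and the order of Lemma~\ref{lem:order}. Put
\[c=(r+1)\max_v|W_L(v)|=n^{o(1)}.\]

A candidate $u$ \emph{supplies} the port $(w,\ell)$ if $w\in W_{r-\ell}(u)$. For a demand $x$, let $\Pi(x)$ be the set of ports $(w,\ell)$ that satisfy $w\in W_\ell(x)$ and are supplied by some candidate. We call these the \emph{ports of $x$}. A demand has at most $c$ ports, and a candidate supplies at most $c$ ports. A supplier of a port dominates all demands near it. By considering the smallest vertex of a shortest path, we see that $u$ dominates $x$ if and only if $u$ supplies a port of $x$. This use of the order goes back to Dvo\v r\'ak~\cite{Dv13}.

\begin{definition}{\rm [\bf Cells and stages]}
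A \emph{cell} is a nonempty set $C$ of demands, given with a set $T(C)$ of ports and a \emph{name}. The name is a nonempty sequence of at most $t$ ports, each of which belongs to $\Pi(x)$ for all $x\in C$. The \emph{hub} of $C$ is the largest location in its name. The \emph{petal} of $x\in C$ is $\Pi(x)\setminus T(C)$. A port in a petal is \emph{proper} for $C$ if its location is larger than the hub. A \emph{stage} is a family of disjoint cells with distinct names of equal length.
\end{definition}

\begin{observation}\label{obs:hub}
In a stage the following hold.
\begin{itemize}
\item[(a)] Every vertex is the hub of at most $c^t$ cells.
\item[(b)] The petals of one cell contain at most $c$ different ports that are not proper.
\item[(c)] Every port is proper for at most $c^{t+1}$ cells.
\end{itemize}
\end{observation}
\begin{proof}
Let $h$ be the hub of a cell. By~\eqref{eq:two}, the ports in its name and the non-proper ports in its petals are located in $W_{2r}(h)$. This gives (a) and (b). If a port located at $v$ is proper, then $h\in W_{2r}(v)$, and (c) follows from (a).
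\end{proof}

\begin{definition}{\rm [\bf Deficiency]}
Let $P\subseteq V(G)$. In setting (I) every candidate is \emph{$P$-eligible}. In setting (II) a vertex is \emph{$P$-eligible} if it lies in $P$ or has at least two neighbors in $P$. A set $X'$ of $P$-eligible candidates is \emph{$P$-anchored} if there is an injection $f$ from $X'$ to the ports located in $P$ such that each $u\in X'$ supplies $f(u)$. The \emph{deficiency} $\df_P(X)$ of a set $X\subseteq R$ is the minimum of $|X\setminus X'|$ over all $P$-anchored sets $X'\subseteq X$.
\end{definition}

The procedure below takes a stage, a set $P$ and a positive integer $b$.

\begin{description}
\item[Marking Procedure:] Do the following for each cell $C$.
\begin{enumerate}
\item Choose an inclusion-maximal set $F\subseteq C$ whose members have pairwise disjoint petals.
\item A \emph{link} is a triple $(x,u,p)$, where $x\in F$, the port $p$ is located in $P$, and $u$ is a $P$-eligible candidate that supplies both $p$ and some port in the petal of $x$. Choose a maximal set of links no two of which agree in any coordinate. Let $m(C)$ be its size.
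\item If $|F|\ge3c\,m(C)+c+b$, call $C$ \emph{heavy} and mark exactly this many members of $F$. Otherwise call $C$ \emph{light} and mark all of $F$.
\end{enumerate}
\end{description}

A set $X\subseteq R$ \emph{misses} a heavy cell $C$ if it supplies no port of a marked member of $C$ that lies in $T(C)$.

\begin{lemma}\label{lem:miss}
If $X\subseteq R$ dominates all marked demands, then $X$ misses at most $c^{t+2}\df_P(X)/b$ heavy cells.
\end{lemma}
\begin{proof}
Let $X'\subseteq X$ be a largest $P$-anchored subset, with injection $f$. Let $C$ be a missed cell. Every marked member of $C$ has a port supplied by $X$, and this port lies in its petal.

If $u\in X'$ supplies a port in the petal of $x\in F$, then $(x,u,f(u))$ is a link. So it agrees with a chosen link in some coordinate. The first coordinate accounts for at most $m(C)$ members $x$. The other two account for at most $2m(C)$ vertices $u\in X'$, each of which meets at most $c$ of the disjoint petals. Thus $X'$ meets the petals of at most $3c\,m(C)$ members. At most $c$ members have a non-proper port in their petal. Consequently $X\setminus X'$ supplies at least $b$ different ports that are proper for $C$.

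In total $X\setminus X'$ supplies at most $c\cdot\df_P(X)$ ports. Observation~\ref{obs:hub}(c) completes the proof.
\end{proof}

The next lemma is the only place where paths of length $3r$, or guarded subdivisions, are used.

\begin{lemma}\label{lem:links}
For a stage with $N$ cells, $\sum_C m(C)\le n^{o(1)}(N+|P|)$.
\end{lemma}
\begin{proof}
Ignore the at most $cN$ chosen links $(x,u,p)$ in which the petal of $x$ has a non-proper port. For any other chosen link, let $h$ be the hub of its cell, $y\in P$ the location of $p$, and $v>h$ the location of a port in the petal of $x$ that $u$ supplies.

\medskip\noindent{\bf Setting (I).} There is a walk from $h$ through $x$, $v$ and $u$ to $y$. It has three parts, each of length at most $r$, whose smallest vertices are $h$, $v$ and $y$. Since $v>h$, we get $y\in W_{3r}(h)$ or $h\in W_{3r}(y)$. A chosen link is determined by its cell and $p$. So there are at most $cN$ links of the first kind and at most $c^{t+1}|P|$ of the second.

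\medskip\noindent{\bf Setting (II).} Let $\rho=n^{o(1)}$, $\rho\ge1$, bound the density of every graph $H$ such that $G$ contains $H^{[2]}$ or a guarded subdivision of $H$. Among the links under consideration, each $x$ occurs at most once. By Observation~\ref{obs:hub}, each $u$ occurs at most $c^{t+2}$ times and each pair $(h,y)$ at most $2c^t$ times. Losing a factor $n^{o(1)}$, we may assume that the vertices $u$ are distinct and the pairs $(h,y)$ are distinct.

Let $A$ consist of $P$ and the hubs, so that $|A|\le N+|P|$. Discard the at most $3|A|$ links with $x\in A$, $u\in A$ or $h=y$. In each remaining link, $hx$ and $uy$ are edges. Since $u$ is eligible, we can also fix a neighbor $w\in P\setminus\{y\}$ of $u$. If $u$ is adjacent to $h$, then $u$ subdivides the pair $\{h,y\}$. There are at most $2\rho|A|$ such links, and we discard them too. Now $h,x,u,y,w$ are five distinct vertices and $xu$ is an edge.

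The pairs $\{y,w\}$ form a graph $H$ with $H^{[2]}\subseteq G$. All subgraphs of $H$ have density at most $\rho$, so $H$ has an orientation with out-degrees at most $2\rho$. For each link let $z$ be the tail of $\{y,w\}$. For each $z$ keep only the links with the most frequent head, which we call $g(z)$. This loses a factor of at most $2\rho$. Each pair $(h,z)$ now occurs at most twice, because $y\in\{z,g(z)\}$, and we keep one occurrence.

Finally, color $V(G)$ at random with five colors. For some coloring, in at least a $5^{-5}$ fraction of the links the vertices $h,x,u,z,g(z)$ have colors $1,2,3,4,5$ in this order. The paths $z\,u\,x\,h$ of these links, with the guards $g(z)$, form a guarded subdivision of a graph on at most $|A|$ vertices. So there are at most $\rho|A|$ of them.
\end{proof}

\section{Kernelization Algorithms}\label{sec:kernel}

A \emph{core} is a set $Z\subseteq B$ such that every set of at most $\gamma$ candidates that dominates $Z$ also dominates $B$. The kernels follow from two lemmas, which we prove afterwards.

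\begin{lemma}\label{lem:core}
In settings (I) and (II), for every $\varepsilon>0$, a core of size $\cO(\gamma^{1+\varepsilon}n^{\varepsilon})$ can be computed in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:sub}
Given a core $Z$, we can compute in polynomial time an instance of the same problem that has optimum $\gamma$ and whose graph is an induced subgraph of $G$ on $c^{\cO(1)}|Z|$ vertices.
\end{lemma}

The resulting graph is again in $\cC$, so we can apply the two lemmas as long as the number of vertices drops. At the end $n=\cO(\gamma^{1+\varepsilon}n^{2\varepsilon})$, and there are at most $cn$ edges. Here $\varepsilon$ is arbitrarily small. If the final graph exceeds the bound obtained by substituting $k$ for $\gamma$, we have a no-instance. This proves the following theorems.

\begin{theorem}\label{thm:ds}
Let $\cC$ be monotone, with $\cC_2$ and $\Cg$ sparse. For every $\varepsilon>0$ there is a polynomial time algorithm that, given $G\in\cC$, finds an induced subgraph $G'$ with $\gamma(G')=\gamma(G)$ and with $\cO(\gamma(G)^{1+\varepsilon})$ vertices and edges. In particular, \DS\ has almost linear kernels on $\cC$.
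\end{theorem}

\begin{theorem}\label{thm:rb}
If $\wcol_{3r}$ is $n^{o(1)}$ on a monotone class $\cC$, then \RB\ has almost linear kernels on $\cC$.
\end{theorem}

\subsection{Marking in Rounds and proofs for Lemmas~\ref{lem:core} and~\ref{lem:sub}}

Take a maximal set of demands with pairwise disjoint sets of ports. It has at most $c\gamma$ members. Let $\Pi_0$ be the set of their ports and put $\kappa=|\Pi_0|$. Every demand has a port in $\Pi_0$, so $\gamma\le\kappa\le c^2\gamma$.

A \emph{round} applies the Marking Procedure to $\tau=t+1$ stages, one after another. The set $P$ and the number $b$ for each stage are specified later. In stages $1,\dots,t$, the set $T(C)$ consists of the ports that all members of $C$ are near. So a supplier of a port in $T(C)$ dominates $C$. The stages are as follows.
\begin{itemize}
\item In stage $1$, assign to each demand one of its ports in $\Pi_0$. The demands with the same port form a cell, named by that port.
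\item Stage $d+1\le t$ arises from the light cells $C$ of stage $d$. By the maximality of $F$, the petal of each $x\in C\setminus F$ shares a port with the petal of a member of $F$. Assign one such port $p$ to $x$. The members of $C\setminus F$ with the same $p$ form a cell, whose name is the name of $C$ followed by $p$.
\item Stage $t+1$ is empty in setting (I). In setting (II), let $P^0$ be the set of locations of the ports of all demands marked in stages $1,\dots,t$. For $y\in P^0$ let $C_y$ be the set of vertices $u\notin P^0$ with $u>y$ and $N(u)\cap P^0=\{y\}$. The nonempty sets $C_y$ are the cells. The name of $C_y$ is the port $(y,1)$, and $T(C_y)=\{(y,1)\}$.
\end{itemize}
The \emph{output} of the round is the set $P'$ of locations of the ports of all demands marked in it.

\begin{observation}\label{obs:cover}
Every demand is marked in one of the stages $1,\dots,t$ or lies in a heavy cell of one of these stages.
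\end{observation}
\begin{proof}
Otherwise the second rule could be applied to stage $t$ as well. It would give cells $C_1\supseteq\dots\supseteq C_{t+1}$, where $C_a$ has name $p_1,\dots,p_a$. For $a\ge2$ we have $p_a\notin T(C_{a-1})$, so some $x_a\in C_{a-1}$ is not near $p_a$. But $x_a$ is near $p_1,\dots,p_{a-1}$. The indices $2,\dots,t+1$ give a semi-ladder of length $t$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:round}
Let $X\subseteq R$ have size at most $\gamma$ and dominate all demands marked in a round with output $P'$. If $X$ misses $\mu$ heavy cells in this round, then $\df_{P'}(X)\le\mu$. If $\mu=0$, then $X$ dominates $B$.
\end{lemma}
\begin{proof}
Write $\mu=\mu_1+\mu_2$, where $\mu_2$ counts the missed cells of stage $t+1$. Consider the ports of the demands marked in stages $1,\dots,t$. For each such port that $X$ supplies, choose one supplier in $X$. In setting (II) choose the location of the port whenever it belongs to $X$. Let $X_0$ be the set of chosen suppliers, and let $f(u)$ be one port for which $u$ was chosen. The map $f$ is injective.

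The set $X_0$ dominates all marked demands of stages $1,\dots,t$, and all heavy cells of these stages that $X$ does not miss. A missed cell is dominated by any supplier of the first port in its name. By Observation~\ref{obs:cover}, adding $\mu_1$ candidates to $X_0$ gives a solution. This proves the last assertion. It also gives $|X|\le\gamma\le|X_0|+\mu_1$.

It remains to show that at most $\mu_2$ members of $X_0$ are not $P'$-eligible. Only setting (II) needs an argument. Let $u\in X_0$ be ineligible and let $y\in P^0$ be the location of $f(u)$. Then $u\notin P'$, so $u\ne y$. Hence $f(u)=(y,0)$, the vertex $y$ is a smaller neighbor of $u$, and $y\notin X$. Since $u$ has no other neighbor in $P'$, we get $u\in C_y$.

Suppose that $C_y$ is light. Then $u$ is marked, or its petal shares a port with that of a marked vertex. Either way $P'$ contains a vertex of $N[u]\setminus\{y\}$, and $u$ is eligible. So $C_y$ is heavy. It is missed, since only $y$ supplies $(y,1)$. Different vertices $u$ give different $y$, because $f$ is injective.
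\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We run rounds $i=1,\dots,I$, where $I=\lfloor\log\kappa\rfloor+1$. Let $P_i$ be the output of round $i$, and put $P_i=\emptyset$ for $i\le0$. With positive integers $a_1,\dots,a_\tau$ fixed below, stage $d$ of round $i$ uses
\[P=P_{i-a_d}\qquad\text{and}\qquad b=\tau\,c^{t+2}\,2^{a_d}.\]
Let $Z$ be the set of all demands that are ever marked.

We first show that $Z$ is a core. Let $X\subseteq R$ dominate $Z$, with $|X|\le\gamma$. We claim that $\df_{P_i}(X)\le\kappa2^{-i}$ for all $i\le I$. This is clear for $i\le0$. For $i\ge1$, induction and Lemma~\ref{lem:miss} show that $X$ misses at most $\kappa2^{-i}/\tau$ heavy cells in each stage of round $i$. The claim follows from Lemma~\ref{lem:round}. In round $I$ the number of missed cells is less than $1$, so $X$ dominates $B$.

We now bound $|Z|$. Fix a round $i$, and let $s_d$ be $\kappa$ plus $c$ times the number of marks made in its first $d$ stages. Stage $d$ has at most $s_{d-1}$ cells, and $|P_i|\le s_\tau$. By Lemma~\ref{lem:links},
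\begin{equation}\label{eq:rec}
s_0=\kappa,\qquad s_d\le\lambda\left(2^{a_d}s_{d-1}+|P_{i-a_d}|\right),
\end{equation}
where $\lambda=n^{o(1)}$ is at least $2$ and does not depend on the $a_d$. Put
\[q=\lceil1/\varepsilon\rceil,\qquad M=\lceil\log(2\tau\lambda^\tau)\rceil,\qquad a_d=q(q+1)^{\tau-d}M,\qquad K=\kappa\,2^{(q+1)^\tau M}.\]
For $0\le d\le\tau$ we have $M+a_{d+1}+\dots+a_\tau=(q+1)^{\tau-d}M$, which equals $a_d/q$ when $d\ge1$. We show by induction on $i$ that $s_\tau\le K2^{i/q}$. Unrolling~\eqref{eq:rec} gives
\begin{align*}
s_\tau&\le\lambda^\tau2^{a_1+\dots+a_\tau}\kappa+\sum_{d=1}^\tau\lambda^\tau2^{a_{d+1}+\dots+a_\tau}|P_{i-a_d}|\\
&\le\frac K{2\tau}+\sum_{d=1}^\tau\frac{2^{a_d/q}}{2\tau}\,K2^{(i-a_d)/q}\ \le\ K2^{i/q}.
\end{align*}
Hence $|Z|\le IK2^{I/q}\le\lambda^{\cO(1)}\kappa^{1+\varepsilon}\log(2\kappa)$. The exponent of $\lambda$ depends only on $t$ and $q$. The algorithm can therefore use for $\lambda$ a fixed upper bound of the form $\cO(n^{\varepsilon'})$ with $\varepsilon'$ small enough. Since $\kappa\le c^2\gamma$, this gives the stated size. All steps are greedy and take polynomial time.
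\end{proof}

The count in the next proof is the neighborhood complexity argument of~\cite{RSS,Eick}.

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
The \emph{trace} of a candidate is the set of vertices of $Z$ that it dominates. Let $R'$ contain one candidate for each nonempty trace. Put $A=\bigcup_{x\in Z}W_r(x)$. For $u\in R'$ let $a$ be the largest vertex of $W_r(u)\cap A$. By~\eqref{eq:two}, $u$ dominates $x\in Z$ if and only if $\dist(u,w)+\dist(w,x)\le r$ for some $w\in W_{2r}(a)$. So the trace is determined by $a$ and by the set of ports located in $W_{2r}(a)$ that $u$ is near. These sets cannot shatter $t$ ports, since that would give a semi-ladder. The Sauer--Shelah lemma yields $|R'|\le c(c+1)^t|Z|$.

An optimal solution can be replaced by at most $\gamma$ members of $R'$ that dominate $Z$. Since $Z$ is a core, they dominate $B$, and no smaller set of candidates dominates $Z$. For \DS\ it follows that $G[Z\cup R']$ has domination number $\gamma$. For \RB, add a shortest $v$--$w$ path for every $v\in Z\cup R'$ and every $w\in W_r(v)$. The induced subgraph $G'$ preserves domination between $R'$ and $Z$, and we output $(G',R',Z)$.
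\end{proof}

\subsection{Linear Kernels}

With sparsity at length $4r$, one round is enough.

\begin{theorem}\label{thm:linear}
If $\wcol_{4r}$ is bounded on $\cC$, then \RB\ has a kernel with $\cO(k)$ vertices and edges on $\cC$. For $r=1$ the same holds for \DS.
\end{theorem}
\begin{proof}
We may assume that $\cC$ is monotone. Take $L=4r$, so that $c$ is a constant. For a cell $C$ with hub $h$, let $\beta(C)$ be the number of ports in $\Pi_0$ whose location $w$ satisfies $h\in W_{4r}(w)$. In each stage $\sum_C\beta(C)\le c^{t+1}\kappa$. Run stages $1,\dots,t$ once, with the threshold in step~3 of the Marking Procedure replaced by $c+c(c+\beta(C)+1)$. The set $Z$ of marked demands has size $\cO(\kappa)=\cO(\gamma)$.

Let $X$ be a smallest set of candidates dominating $Z$, and suppose that it misses a heavy cell $C$. Let $U$ consist of the members of $X$ that supply a port proper for $C$. By the choice of the threshold, $|U|>c+\beta(C)$. Let $x'$ be a demand with a port $p$ supplied by some $u\in U$, and choose $p'\in\Pi(x')\cap\Pi_0$. There is a walk of length at most $4r$ from $h$ through a member of $C$, then $u$, then $x'$, to the location of $p'$. Its smallest vertex is $h$ or the location of $p$ or of $p'$. So either $p'$ is counted by $\beta(C)$, or one of $p,p'$ is located in $W_{4r}(h)$. Thus $c+\beta(C)$ candidates dominate all demands that $U$ dominates, contrary to the choice of $X$.

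Hence $X$ misses no heavy cell, and it dominates $B$ by Observation~\ref{obs:cover}. So $Z$ is a core, and Lemma~\ref{lem:sub} applies.
\end{proof}

\section{Stretched Bicliques in Dense Graphs}\label{sec:stretch}

\begin{definition}{\rm [\bf Stretching]}
To \emph{$q$-stretch} a vertex $v$, replace it by a path of length $q$ and attach each edge of $v$ to one of the two ends of this path. A graph obtained from $F$ by a sequence of such steps is a \emph{$q$-stretch} of $F$.
\end{definition}

A $12$-stretch is both a $3$-stretch and a $4$-stretch. A $q$-stretch of $F$ contains a $q$-stretch of every subgraph of $F$. We may regard a bipartite graph $F$ with sides $J$ and $Y$ as a family $J$ of sets over the elements $Y$. Then $\nu(F)$ denotes the largest number of pairwise disjoint sets. Part (a) of the next lemma is known~\cite{AKL}.

\begin{lemma}\label{lem:stretch}
(a) One $3$-stretch increases $\gamma$ by exactly $1$.
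(b) One $4$-stretch of a bipartite graph increases $\nu$ by exactly $1$.
\end{lemma}
\begin{proof}
(a) Let $v$ become the path $v_1abv_2$. If a dominating set contains $v$, use $v_1$ and $v_2$ instead. Otherwise one end, say $v_1$, is dominated, and we add $b$. Conversely, a dominating set of the new graph meets the path. If it does so at least twice, replace these vertices by $v$. Otherwise it meets the path only in $a$ or only in $b$. Then one end is dominated from outside, and we drop that vertex.

(b) Suppose that a set $j$ becomes $j_1\,y\,j'\,y'\,j_2$. A packing that contains $j$ can use $j_1$ and $j_2$ instead, and any other packing can add $j'$. Conversely, a new packing either contains both $j_1$ and $j_2$, which we replace by $j$, or contains at most one of the three sets, which we drop.

Suppose that an element $y$ becomes $y_1\,j\,z\,j'\,y_2$. An old packing uses at most one of $y_1,y_2$, so it can add $j$ or $j'$. Conversely, if a new packing contains $j$ or $j'$, drop that set. Otherwise drop the set that uses $y_1$, if there is one.
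\end{proof}

The main result of this section is the following. Its first step, passing to a subgraph that maximizes $e/v^{1+a}$, is a standard way to obtain expansion; see Tomon~\cite{Tomon}.

\begin{lemma}\label{lem:embed}
Let $0<\varepsilon<\delta<1$. Every sufficiently large bipartite graph $H_0$ with $e(H_0)\ge v(H_0)^{1+\delta}$ has a subgraph $H$ on $n\ge v(H_0)^{\varepsilon/2}$ vertices that contains a $12$-stretch of $K_{h,h}$ with $h^2\ge n^{1+\delta-\varepsilon}$.
\end{lemma}
\begin{proof}
Put $a=\delta-\varepsilon/2$ and $\eta=\varepsilon/20$. Let $H\subseteq H_0$ maximize $e(H)/v(H)^{1+a}$, and write $n=v(H)$, $m=e(H)$ and $d=m/n$. The maximum is at least $v(H_0)^{\varepsilon/2}$. Hence $n\ge v(H_0)^{\varepsilon/2}$ and $d\ge n^a$.

\medskip\noindent{\bf Step 1: the random walk on $H$.}
Any $\sigma n$ vertices span at most $\sigma^{1+a}m$ edges. Deleting a single vertex shows that the minimum degree is at least $d$. For $\sigma\le1/2$, the number of edges leaving a set of $\sigma n$ vertices is at least
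\[m\left(1-\sigma^{1+a}-(1-\sigma)^{1+a}\right)\ge(1-2^{-a})\sigma m,\]
while at most $\sigma m$ edges lie inside it. So the conductance of $H$ is at least a constant $\phi>0$. By Cheeger's inequality~\cite{SJ}, the second eigenvalue of the simple random walk is at most $1-\phi^2/2$. The spectrum is symmetric, as $H$ is bipartite.

Put $\pi(v)=\deg(v)/m$. This is a probability distribution on each side. We can fix a multiple $\ell=\cO(\log n)$ of $12$ with the following property. From any start, a walk of even length at least $\ell$ ends at a given vertex $v$ on the same side with probability at most $(1+n^{-3})\pi(v)$.

Let $S=\{v:\pi(v)>n^{\eta-1}\}$, so that $|S|\le2n^{1-\eta}$. Split $V(H)$ into $\cO(n^\eta)$ parts of size $\cO(n^{1-\eta})$. Each edge that meets $S$ is spanned by $S$ together with one part. Hence $\pi(S)=\cO(n^{\eta}n^{-\eta(1+a)})=\cO(n^{-\eta a})$.

\medskip\noindent{\bf Step 2: a random forest.}
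Put $f=\lceil n^{(1-a)/2+\eta}\rceil$ and $h_0=\lfloor n^{(1+a)/2-3\eta}\rfloor$. Take a rooted binary tree of depth $\cO(\log n)$ with $f$ vertices, which we call \emph{nodes}, and replace each edge by a path of length $\ell$. Let $\Phi$ consist of $2h_0$ copies of this tree. The nodes of $h_0$ copies are assigned to the left side of $H$, and those of the others to the right side. The forest has $\cO(n^{1-2\eta}\log n)$ vertices.

Map $\Phi$ to $H$ at random. Each root is sent independently to its side according to $\pi$, and each child is sent to a uniformly random neighbor of the image of its parent. By reversibility the distribution does not depend on the choice of roots, and every image has distribution $\pi$.

A vertex $z$ of $\Phi$ is \emph{faulty} if another vertex has the same image. Condition on $z$ having a given image outside $S$. Each of the $\cO(\ell)$ other vertices at distance less than $\ell$ from $z$ has that image with probability at most $1/d$. Every remaining vertex has it with probability at most $2n^{\eta-1}$. Adding $\pi(S)$, we see that $z$ is faulty with probability $\cO(n^{-\eta a}\log n)$.

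A node is \emph{good} if its path to the root of its tree has no faulty vertex. Then
\begin{equation}\label{eq:good}
\Pr[\text{a given node is not good}]=\cO(n^{-\eta a}\log^3n).
\end{equation}
The same proof gives~\eqref{eq:good} when the map is sampled for the forest $\Phi+xy$, where $x$ is a left node and $y$ is a right node.

\medskip\noindent{\bf Step 3: most pairs of trees are joined.}
Fix a left tree and a right tree. For a node $x$ of the first and a node $y$ of the second, with images $\bar x$ and $\bar y$, put
\[\omega_{xy}=\begin{cases}m/(\deg\bar x\cdot\deg\bar y)&\text{if }\bar x\bar y\in E(H),\\0&\text{otherwise.}\end{cases}\]
If one image is fixed and the other is drawn from $\pi$, then $\omega_{xy}$ has mean $1$. Also $\omega_{xy}\le m/d^2\le n^{1-a}$. Weighting the distribution of the map by $\omega_{xy}$ gives exactly the distribution for $\Phi+xy$.

Let $\Sigma$ be the sum of $\omega_{xy}$ over the pairs of good nodes. By~\eqref{eq:good} for $\Phi+xy$,
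\[\mathbb E\,\Sigma\ge\left(1-\cO(n^{-\eta a}\log^3n)\right)f^2.\]
Distinct nodes of one tree are at even distance at least $\ell$. If $x\ne x'$, conditioning on $\bar x$ and on the right tree gives $\mathbb E[\omega_{xy}\omega_{x'y'}]\le1+n^{-3}$. The case $y\ne y'$ is symmetric. Therefore
\[\mathbb E\,\Sigma^2\le(1+n^{-3})f^4+n^{1-a}f^2\le(1+2n^{-2\eta})f^4.\]
With $\theta=n^{-\eta a/2}$ we obtain $\Pr[\Sigma>0]\ge(\mathbb E\,\Sigma)^2/\mathbb E\,\Sigma^2\ge1-\theta$.

Let $Q$ be the bipartite graph whose vertices are the trees, where two trees are adjacent if their sum $\Sigma$ is positive. Fix an outcome in which $Q$ lacks at most $\theta h_0^2$ of its possible edges. The good nodes and their root paths are mapped injectively, and they form a subtree of each tree. Choose one edge of $H$ between good nodes for each edge of $Q$. This gives in $H$ a $12$-stretch of $Q$ without its isolated vertices.

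\medskip\noindent{\bf Step 4: completing the biclique.}
Delete the vertices of $Q$ that have more than $2\theta h_0$ non-neighbors on the other side. At least $h_0/2$ vertices remain on each side. Put $\mu=\lceil4/(\eta a)\rceil$ and $h=\lfloor h_0/(100\mu)\rfloor$, and reserve $h$ right vertices.

We choose, one at a time, $h$ disjoint paths of length $12\mu$ in $Q$ that start on the left and avoid the reserved vertices. We require each reserved vertex to have a neighbor on each path at a position divisible by $12$. At all times at least $h_0/4$ vertices are available on each side. Draw the vertices of the next path independently and uniformly from the available vertices of the appropriate sides. They form a path with probability $1-o(1)$. A given reserved vertex violates the requirement with probability at most $(8\theta)^{\mu}=\cO(n^{-2})$. So a suitable path exists.

These paths and the reserved vertices give a $12$-stretch of $K_{h,h}$ in $Q$, and hence one in $H$. Finally $h^2=\Omega(n^{1+a-6\eta})=\Omega(n^{1+\delta-4\varepsilon/5})$.
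\end{proof}

\section{Lower Bounds and the Dichotomies}\label{sec:lower}

We start from the following $\mathsf{NP}$-complete problem, the bipartite complement of {\sc Multicolored Biclique}~\cite{DM}. An \emph{instance of order $s$} is a bipartite graph with each side divided into $s$ classes of $s$ vertices. The question is whether some independent set meets all $2s$ classes. An instance can be padded to any larger order by duplicating vertices and adding classes of isolated vertices.

The next lemma is the argument of Fortnow and Santhanam~\cite{FS}, in the quantitative form of~\cite{DvM}, applied to one length at a time.

\begin{lemma}\label{lem:fs}
Suppose that for infinitely many $s$ there are a number $N\le s^{\cO(1)}$ and a circuit of size $s^{\cO(1)}$ with the following property. The circuit maps $N$-tuples of instances of order $s$ to strings of fewer than $N$ bits, and the string determines whether the tuple contains a yes-instance. Then $(\ast)$ fails.
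\end{lemma}
\begin{proof}
Let $U$ be a nonempty set of no-instances of order $s$. Some string is the image of at least $(|U|/2)^N$ tuples from $U^N$, so at least half of $U$ occurs in these tuples. By repeating this we find at most $s^4+1$ strings such that an instance is a no-instance exactly when it occurs in a tuple mapped to one of them. With these strings and the circuit as advice, the tuple is a certificate. By padding, every language in $\mathsf{NP}$ agrees with one in $\mathsf{coNP/poly}$ on infinitely many lengths.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume $(\ast)$. Let $\cC$ be monotone and let $0<\delta'<\delta<1$.
\begin{itemize}
\item[(a)] If $\cC_2$ is $\delta$-dense, then \DS\ on $\cC$ has no compression to $\cO(k^{1+\delta'})$ bits.
\item[(b)] If $\Cg$ is $\delta$-dense, then \DS\ on $\cC$ has no compression to $\cO(k^{1+\delta'})$ bits.
\item[(c)] If $\cC_L$ is $\delta$-dense and $r<L\le3r$, then \RB\ on $\cC$ has no compression to $\cO(k^{1+\delta'})$ bits.
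\item[(d)] If $\cC$ is $\delta$-dense, then \DS\ on $\cC$ has no compression to $\cO(v(G)^{1+\delta'})$ bits.
\end{itemize}
\end{theorem}
\begin{proof}
Take a large dense member $H_0$ of the family in question and pass to a bipartite subgraph with at least half of its edges. In case (b) we keep the given bipartition and make one more preparation. Repeatedly delete vertices of degree less than $2$. By Hall's theorem we can then give each vertex its own incident \emph{spare} edge, and we remove the spare edges from $H_0$. After decreasing $\delta$ slightly we still have $e(H_0)\ge v(H_0)^{1+\delta}$ and $\delta>\delta'$. Apply Lemma~\ref{lem:embed} with $\varepsilon=(\delta-\delta')/3$ to obtain $H$, $n$ and $h$.

Put $s=\lfloor n^{\varepsilon/10}\rfloor$ and $T=\lfloor h/(100s^3)\rfloor$. Then $T^2\ge n^{1+\delta-2\varepsilon}=n^{1+\delta'+\varepsilon}$. We will turn any $T^2$ instances of order $s$ into one instance on a graph of $\cC$, which is a yes-instance if and only if one of them is. It will have $k=\cO(n)$, and at most $n$ vertices in case (d). The construction takes time $n^{\cO(1)}=s^{\cO(1)}$, with the stretched biclique and the guards as advice. The assumed compression would then output fewer than $T^2$ bits. Since $s$ can be arbitrarily large, this contradicts Lemma~\ref{lem:fs}.

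The first step is the composition of Dell and Marx~\cite{DM}. Index the instances by pairs $(p,q)\in\{1,\dots,T\}^2$. Take $T$ copies of the left side and $T$ copies of the right side, and place instance $(p,q)$ between left copy $p$ and right copy $q$. Join any two vertices that lie in different copies of the same side or in the same class. The resulting graph $F_0$ has $2Ts^2$ vertices. They are partitioned into $2s$ cliques $V_1,\dots,V_{2s}$, one for each class. We have $\alpha(F_0)\ge2s$ if and only if some instance is a yes-instance.

The graph $H$ contains a $4$-stretch of every bipartite graph on at most $h$ vertices, with the sides placed as we wish. It also contains a $3$-stretch of every graph $F$ on at most $h/2$ vertices. Indeed, replace each vertex $v$ of $F$ by a path $v_1v_2v_3v_4$ and each edge $uv$ by $u_1v_4$. This is a $3$-stretch of $F$ contained in $K_{h,h}$. Below, $H'\subseteq H$ is such a stretch, and $\sigma\le n$ is the number of stretching steps.

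\medskip\noindent{\bf Case (a).}
Let $F$ be $F_0$ with a pendant edge at every vertex. Some minimum dominating set of $F^{[2]}$ contains the middle vertices of all pendant paths. What remains to be dominated is the set of vertices subdividing the edges of $F_0$, and a minimum vertex cover of $F_0$ does this optimally. So $\gamma(F^{[2]})=2v(F_0)-\alpha(F_0)$. Let $H'$ be a $3$-stretch of $F$ and put $G=H'^{[2]}\in\cC$. Each $3$-stretch of $F$ amounts to two $3$-stretches of $F^{[2]}$. By Lemma~\ref{lem:stretch} we can take $k=2v(F_0)-2s+2\sigma$.

\medskip\noindent{\bf Cases (b) and (c).}
We define a set system $F$ with one set for each vertex of $F_0$. Its elements are the indices $1,\dots,2s$ and the pairs $(v,i)$ with $v\notin V_i$. The set of $v\in V_i$ contains the index $i$, all pairs with first entry $v$, and the pairs $(v',i)$ for all neighbors $v'\notin V_i$ of $v$. Two sets meet exactly when their vertices are adjacent, so $\nu(F)=\alpha(F_0)$. Let $H'$ be a $4$-stretch of $F$ with sets $J$ and elements $Y$. In case (b) we place $Y$ on the side that has guards. Then $\nu(H')=\alpha(F_0)+\sigma$, and $H'$ has no isolated vertices.

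Consider the following covering problem. The demands are the vertices $y\in Y$ and one vertex $x_e$ for each edge $e$ of $H'$. The candidates are the vertices $j\in J$ and one vertex $u_e$ for each edge $e$. For $e=yj$, the candidate $u_e$ covers $y$ and $x_e$, and the candidate $j$ covers $x_e$. We claim that the optimum is
\begin{equation}\label{eq:pack}
|Y|+|J|-\nu(H').
\end{equation}
Given a packing, take all sets $j$ outside it. For each $y$ take one $u_e$ with $e$ at $y$, choosing the edge to the packed set that contains $y$ if there is one. Conversely, in any solution keep one $u_e$ for each $y$, and replace every further $u_{yj}$ by $j$. The sets that are not chosen are then pairwise disjoint. This proves the claim.

In case (c) let $G=H'^{[L]}$. On the path for $e=yj$, put $u_e$ at distance $r$ from $y$ and $x_e$ at distance $r$ from $j$. Then $\dist(u_e,x_e)\le|L-2r|\le r$. Since $L>r$, a candidate and a demand are within distance $r$ only in the cases listed above. So the optimum is~\eqref{eq:pack}.

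In case (b) let $G$ be the guarded subdivision of $H'$, extended by parts of the subdivided spare edges as follows. Each $j\in J$ receives a pendant path of length two. Each guard $g(y)$ receives, as a pendant vertex, the vertex $u_e$ of the spare edge $e$ of $y$. Then $G\in\cC$. Some minimum dominating set contains all guards and the middle vertices of all pendant paths. They dominate everything except $Y$ and the vertices $x_e$. For dominating these, the candidates $j$ and $u_e$ are at least as good as any other vertex. So $\gamma(G)$ is~\eqref{eq:pack} plus $|J|$ plus the number of guards. In both cases we obtain $k$ by substituting $2s+\sigma$ for $\nu(H')$.

\medskip\noindent{\bf Case (d).}
Let $F$ consist of the disjoint cliques $V_i$, each enlarged by one private vertex, and of a vertex $(v,i)$ for every $v\notin V_i$. Join $(v,i)$ to the other vertices of $F_0$ in the class of $v$, and to the vertices of $V_i$ that are not adjacent to $v$ in $F_0$. A dominating set of size $2s$ may be assumed to have one vertex in each $V_i$. Such a set dominates all pairs $(v,i)$ exactly when it is independent in $F_0$. Take for $G=H'$ a $3$-stretch of $F$, and put $k=2s+\sigma$.
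\end{proof}

Theorem~\ref{thm:ds} and parts (a) and (b) of Theorem~\ref{thm:lower} give the main result.

\begin{theorem}\label{thm:dich}
Assume $(\ast)$. For a monotone class $\cC$ the following are equivalent.
\begin{enumerate}
\item \DS\ has almost linear kernels on $\cC$.
\item \DS\ has almost linear compressions on $\cC$.
\item The families $\cC_2$ and $\Cg$ are sparse.
\end{enumerate}
\end{theorem}

If $\wcol_{3r}$ is not $n^{o(1)}$ on $\cC$, then by Lemma~\ref{lem:order} some $\cC_L$ with $L\le3r$ is not sparse. By Lemma~\ref{lem:double} we may double $L$ until $L>r$. Theorem~\ref{thm:rb} and Theorem~\ref{thm:lower}(c) now give the second dichotomy.

\begin{theorem}\label{thm:dichr}
Assume $(\ast)$ and fix $r\ge1$. The problem \RB\ has almost linear kernels on a monotone class $\cC$ if and only if $\wcol_{3r}$ is $n^{o(1)}$ on $\cC$. The same holds for compressions.
\end{theorem}

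\section{Conclusions}\label{sec:concl}

We have characterized the monotone classes with almost linear kernels, both for \DS\ and for red-blue domination at each fixed distance. Three questions remain.
\begin{enumerate}
\item Which classes have kernels of size exactly $\cO(k)$? For \RB, bounded $\wcol_{4r}$ is sufficient and $\wcol_{3r}=n^{o(1)}$ is necessary.
\item What is the boundary for {\sc Connected Dominating Set}? This problem has a linear kernel when a topological minor is excluded~\cite{FLST}, but presumably no polynomial kernel on some classes of bounded expansion~\cite{Drange}.
\item What is the boundary for classes that are closed only under induced subgraphs?
\end{enumerate}
Lemma~\ref{lem:embed} does not refer to domination, and its proof works with any fixed even number in place of $12$. It may therefore give tight lower bounds on all monotone classes for other problems whose optimum changes predictably under stretching.

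\end{document}
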